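\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\A{{\mathbb A}}
\newcommand\PP{{\mathbb P}}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cNN{{\mathcal N}^-}
\newcommand\Fl{{\mathcal F}l}
\newcommand\Wext{\widetilde{W}}
\newcommand\bq{{\mathbf q}}
\newcommand\eps{\varepsilon}
\newcommand\Tr{{\rm Tr}}
\newcommand\Fr{{\rm Fr}}
\newcommand\Bun{{\rm Bun}}
\newcommand\xt{[\hspace{-.12em}[ t ]\hspace{-.12em}]}
\newcommand\xT{(\!( t )\!)}
\newcommand\qed{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the G\"ortz--Haines formula\\
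for Jordan--H\"older multiplicities\\ on affine flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the main theorem of G\"ortz and Haines \cite{GH}. That theorem grew out of the study of nearby cycles on Shimura varieties with Iwahori level structure. Through the local model, these nearby cycles are described by perverse sheaves on the affine flag variety $\Fl$ of a split reductive group over $\F_q$. They lie in the category $P^\cB_q(\Fl,\Ql)$ of Iwahori-equivariant Weil perverse sheaves whose Frobenius traces are Laurent polynomials in $q$.

The simple objects of this category are the Tate twists $IC_w(-i)$ of the intersection complexes of Schubert varieties, where $w$ runs through the extended affine Weyl group $\Wext$. Let $m(\cF,w,i)$ be the multiplicity of $IC_w(-i)$ in $\cF$. The theorem computes these numbers from the intersection complexes $IC(\cB^{\overline w})$ of the opposite Schubert varieties. Its hypothesis is a symmetry of the stalks of the Verdier dual $D\cF$, called property (P) and recalled in section 4.2. Nearby cycles and Wakimoto sheaves have this property \cite[\S\S 6, 7]{GH}.

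\begin{thm} {\rm (G\"ortz--Haines)} \label{main}
Let $\cF \in P^\cB_q(\Fl,\Ql)$ have property (P) for the integer $d$, and let $w \in \Wext$. Then
\begin{align*}
\sum_i m(\cF,w,i)\,q^i
&= (-q)^d\, \Tr\bigl(\Fr_q, H^\bullet_c(\Fl, D\cF \otimes IC(\cB^{\overline w}))\bigr)\\
&= (-1)^d q^{d-\ell(w)}\, \Tr\bigl(\Fr_q, H^\bullet_c(\Fl, \cF \otimes IC(\cB^{\overline w}))^\vee\bigr).
\end{align*}
\end{thm}

The proof in \cite{GH} passes through the Iwahori--Hecke algebra and rests on two theorems of Kazhdan and Lusztig \cite{KL}. One identifies the stalks of $IC_w$ with Kazhdan--Lusztig polynomials. The other identifies the stalks of $IC(\cB^{\overline w})$ with inverse Kazhdan--Lusztig polynomials. The second was only announced in \cite{KL}, and proving it is most of the work in \cite{GH}. It takes a count of the points on intersections of opposite cells by $R$-polynomials, a contracting ${\mathbb G}_m$-action on each chart, and an induction establishing pointwise purity. Proudfoot \cite{P} has given a general form of this argument, again based on point counts and contracting actions. Over $\mathbb C$, the second theorem is due to Kashiwara and Tanisaki \cite{KT1}, \cite{KT2}. They identify two Grothendieck groups of Hodge modules with the Hecke algebra and its dual, and then use pointwise purity and the characterization of the Kazhdan--Lusztig bases.

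We compare the two families of intersection complexes directly, without computing either. For $\cF$ constant along Schubert cells and $\cG$ constant along opposite cells, consider the signed sum of stalks
$$ \langle \cF,\cG\rangle = \sum_{y \in \Wext} (-1)^{\ell(y)}\,\cF(y)\,\cG(y). $$
Let $\theta_s$ be integration along the projective lines attached to a simple reflection $s$. A computation on a single line gives
$$ \langle \theta_s\cF,\cG\rangle + \langle \cF,\theta_s\cG\rangle = (1+q)\langle \cF,\cG\rangle . $$
The proof then has three steps.

\smallskip
\noindent $\bullet$ An induction on length shows that $\langle\ ,\ \rangle$ respects Verdier duality. The same induction expresses the cohomology of $\cF\otimes\cG$ in terms of stalks; section 3.2.

\noindent $\bullet$ For $v \ne w$, the quantity $\langle IC_v, IC(\cB^{\overline w})\rangle$ is palindromic and has all its weights below the middle. So it vanishes, and pairing with $IC(\cB^{\overline w})$ computes multiplicities; section 3.3.

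\noindent $\bullet$ The two sides of the theorem are now sums over $\Wext$, and (P) says that they agree term by term; section 4.3.

\smallskip
The argument uses neither theorem of Kazhdan and Lusztig, and it needs no Hecke algebra, $R$-polynomials, contracting actions or pointwise purity. From \cite{GH} we take only definitions. Apart from the formalism of $\ell$-adic sheaves, the inputs are the Bruhat and Birkhoff decompositions, the uniformization of $G$-bundles on $\PP^1$ (which replaces the finite-dimensional quotients used in \cite{GH}), and Gabber's purity theorem. They are stated in section 2. In section 4.4, which is not part of the proof, we recover the description of the stalks of $IC(\cB^{\overline w})$.

Several of the ideas are borrowed. Controlling Verdier duality by the operators $\theta_s$ is a classical device, used by Lusztig and Vogan \cite{LV} and explained by Springer \cite{Sp}. The signed pairing corresponds to the pairing between the Hecke algebra and its dual in the work of Kashiwara and Tanisaki, which is the closest to ours; the Hodge-theoretic analogues of Propositions \ref{duality}(a) and \ref{orth} follow from \cite[\S\S 4, 5]{KT2}. Playing self-duality against a degree bound goes back to Kazhdan and Lusztig, and our use of it follows the proof of the inversion formula in \cite[\S 2.4]{P}, after Stanley \cite{St}. Proposition \ref{duality}(b) is a numerical form of the contraction lemma \cite[Lemma 4.5]{KL}. For the use of bundles on $\PP^1$ in this context, see Faltings \cite{F} and Yun \cite{Y}. What we contribute is the direct route from the identity above to Theorem \ref{main}.

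\section{Notation and preliminaries}

\subsection{Frobenius modules}

Let $k = \F_q$ and let $\ell$ be a prime not dividing $q$. Cohomology is taken over $\bar k$, the geometric Frobenius is $\Fr_q$, and all functors are derived.

Let $R = \Z[\Ql^\times]$ be the Grothendieck ring of finite-dimensional $\Ql$-spaces with an automorphism $\Fr_q$. The class of a space is the formal sum of its eigenvalues $[\alpha]$, and the class $[V]$ of a complex is the alternating sum of the classes of its cohomology groups. The trace of $\Fr_q$ is the ring homomorphism $[\alpha]\mapsto\alpha$. Passing to the dual is the involution $\overline{[\alpha]} = [\alpha^{-1}]$. We put $\bq = [\Ql(-1)] = [q]$.

Fix an isomorphism $\Ql \cong {\mathbb C}$. The weight of $\alpha$ is $2\log_q|\alpha|$. We say that $r \in R$ has weights $<n$ if each $\alpha$ occurring in $r$ with non-zero coefficient has weight $<n$, and similarly for other inequalities.

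\subsection{The affine flag variety}

Let $G$ be a split connected reductive group over $k$. Choose opposite Borel subgroups $B$ and $B^-$, and let $N^-$ be the unipotent radical of $B^-$. Let $\cB\subset G(k\xt)$ be the preimage of $B$ under $t\mapsto 0$, and $\cNN\subset G(k[t^{-1}])$ the preimage of $N^-$ under $t^{-1}\mapsto 0$. We regard these as group (ind-)schemes acting on $\Fl = G(k\xT)/\cB$.

The group $\cB$ determines the simple reflections, the length function $\ell$ and the Bruhat order of $\Wext$. We write $\eps_y = (-1)^{\ell(y)}$ and $\bq_y = \bq^{\ell(y)}$, and we view $y \in \Wext$ as a point of $\Fl$. The Bruhat and Birkhoff decompositions are
$$ \Fl = \coprod_y \cB_y = \coprod_y \cB^y, \qquad \cB_y = \cB\cdot y \cong \A^{\ell(y)}, \quad \cB^y = \cNN\cdot y. $$
The closures are $\cB_{\overline v} = \coprod_{y\le v}\cB_y$ and $\cB^{\overline w} = \coprod_{y \ge w}\cB^y$. The stabilizer of $y$ in $\cB$ is connected, and its stabilizer in $\cNN$ is connected unipotent of dimension $\ell(y)$. See \cite{F}, and also \cite[\S 1.4]{HNY}.

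For a simple reflection $s$, let $\cP_s = \cB\cup\cB s\cB$. The fibres of $\Fl \to G(k\xT)/\cP_s$ are projective lines, which we call $s$-lines. If $y<ys$, then $y$ and $ys$ lie on a common $s$-line $L$, and
\begin{equation}\label{line}
L - \{y\} \subset \cB_{ys}, \qquad L - \{ys\} \subset \cB^y .
\end{equation}
Indeed, if $a$ is the simple affine root of $s$, then $ya$ is positive. The two affine lines in (\ref{line}) are the orbit of $ys$ under the root group $U_{ya}\subset\cB$ and the orbit of $y$ under $U_{-ya}\subset\cNN$.

\subsection{Equivariant sheaves}

For an irreducible variety $X$ we normalize $IC(X)$ to be $\Ql$, in degree $0$, on the smooth locus. We put $IC_v = IC(\cB_{\overline v})[\ell(v)]$.

Let $P^\cB_{\rm Weil}(\Fl,\Ql)$ be the category of $\cB$-equivariant Weil perverse sheaves supported on finitely many cells, and let $K$ be its Grothendieck group. Because the stabilizers are connected, the simple objects are the $IC_v$ with Frobenius rescaled by some $\alpha\in\Ql^\times$. Thus $K$ is a free $R$-module on the $IC_v$. An equivariant Weil complex has a class in $K$, the alternating sum of its perverse cohomology sheaves, and we denote complex and class by the same letter. Verdier duality acts on $K$, with $D(r\cF) = \bar r\, D\cF$.

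The cohomology sheaves of such a complex $\cF$ are constant along each $\cB_y$. We write $\cF(y) = [\cF_y]\in R$. Let $\Delta_y$ be the constant sheaf on $\cB_y$, extended by zero. The matrix $(IC_v(y))$ is triangular with diagonal entries $\pm1$. Hence the $\Delta_y$ form a second basis of $K$, and $\cF = \sum_y \cF(y)\Delta_y$.

As in \cite{GH}, a statement that traces are Laurent polynomials in $q$ treats $q$ as a variable: the same polynomial serves for all powers of $\Fr_q$. So $P^\cB_q(\Fl,\Ql)$ consists of the objects with $\cF(y)\in\Z[\bq,\bq^{-1}]$ for all $y$.

\subsection{The sheaf $IC(\cB^{\overline w})$}

The affine Grassmannian is a $G(k[t^{-1}])$-torsor over the stack $\Bun_G(\PP^1)$ of $G$-bundles on $\PP^1$ \cite[Thm.~2.3.7]{Z}. The latter is a smooth algebraic stack of dimension $-\dim G$. The quotient
$$ \cY = [\cNN\backslash\Fl] $$
therefore classifies $G$-bundles with a $B$-reduction at $0$ and an $N^-$-reduction at $\infty$. It fibres over $\Bun_G(\PP^1)$ with fibre $G/B\times G/N^-$. So $\cY$ is a smooth algebraic stack, locally of finite type, of dimension $0$. It is stratified by the images $\cY^y$ of the $\cB^y$. The stratum $\cY^y$ is the classifying stack of the stabilizer of $y$, and has dimension $-\ell(y)$.

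By a complex on $\cY$ we mean a constructible $\Ql$-complex which is bounded on each quasi-compact open substack \cite{LO}. We keep the same letter for its pull-back to $\Fl$, and again write $\cG(y) = [\cG_y]$. Since the stabilizers are connected, the cohomology sheaves of $\cG$ are constant along each $\cB^y$. If $\ell(\tau)=0$, then $\cB_\tau$ is a closed point of $\Fl$ and $\cY^\tau = {\rm Spec}\,k$ is an open point of $\cY$. Hence
\begin{equation}\label{base}
D\Delta_\tau = \Delta_\tau, \qquad D\cG(\tau) = \overline{\cG(\tau)} \qquad (\ell(\tau)=0).
\end{equation}

Let $IC^w$ be the intersection complex of the closure of $\cY^w$, equal to $\Ql$ on $\cY^w$. Its pull-back to $\Fl$ is the sheaf $IC(\cB^{\overline w})$ of \cite[\S 3.1]{GH}. To see this, recall how that sheaf is defined on an open union $\Omega$ of finitely many $\cB^y$. One divides $\Omega$ by a small subgroup $\cNN(n)\subset\cNN$, and pulls back the intersection complex of the image of $\cB^{\overline w}\cap\Omega$. Now $\cNN(n)\backslash\Omega\to\cY$ is smooth, being a fibration over an open substack with fibre the finite-dimensional affine space $\cNN(n)\backslash\cNN$. As intersection complexes commute with smooth pull-back, the two definitions agree.

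\subsection{Intersection complexes}

We use three general facts about a geometrically irreducible variety $X$ of dimension $n$ over $k$; see \cite[\S 2.1 and Cor.~5.3.2]{BBD}. First, $D\,IC(X) = IC(X)[2n](n)$. Second, for $i>0$ the support of $\cH^i IC(X)$ has codimension $>i$. Third, by Gabber's theorem $IC(X)$ is pure of weight $0$, so the stalks of $\cH^i IC(X)$ have weights $\le i$. These facts are compatible with smooth pull-back and hold equally for closed substacks of $\cY$.

\begin{lem}\label{IC}
Let $v,w,y\in\Wext$.
\begin{enumerate}
\item[(a)] $D\,IC_v(y) = \bq_v^{-1} IC_v(y)$ and $D\,IC^w(y) = \bq_w\, IC^w(y)$.
\item[(b)] $IC_v(y)$ equals $\eps_v$ if $y=v$, has weights $<\ell(v)-\ell(y)$ if $y<v$, and is zero otherwise.
\item[(c)] $IC^w(y)$ equals $1$ if $y=w$, has weights $<\ell(y)-\ell(w)$ if $y>w$, and is zero otherwise.
\end{enumerate}
\end{lem}

{\em Proof.} Part (a) follows from the first fact, with $n=\ell(v)$ and $n=-\ell(w)$. By the second fact, along a stratum of codimension $c>0$ the unshifted intersection complex lives in degrees $<c$. By the third, its stalk there has weights $<c$. \qed

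\section{Two pairings}

For $\cF\in K$ and a complex $\cG$ on $\cY$, we define two elements of $R$:
$$ \langle\cF,\cG\rangle = \sum_y \eps_y\,\cF(y)\,\cG(y), \qquad
\chi(\cF,\cG) = [R\Gamma_c(\Fl,\cF\otimes\cG)]. $$
The sum is finite, and both expressions are $R$-linear in $\cF$.

\subsection{Integration along lines}

Let $s$ be a simple reflection, and let $Z_s\subset\Fl\times\Fl$ consist of the pairs of points lying on a common $s$-line. The projections $p_1,p_2: Z_s\to\Fl$ are $\PP^1$-bundles, equivariant under $G(k\xT)$. They therefore descend to $\PP^1$-bundles $[\cNN\backslash Z_s]\to\cY$. On both $\Fl$ and $\cY$ we put
$$ \theta_s = p_{1*}\,p_2^* . $$
This functor preserves $\cB$-equivariance and acts $R$-linearly on $K$. By proper base change it commutes with pull-back from $\cY$ to $\Fl$, and its stalk at a point is the cohomology of the $s$-line through that point. Since $p_1$ is proper and $p_2$ is smooth of relative dimension $1$, we have $D\theta_s = \theta_s D\,[2](1)$. On classes, this reads
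\begin{equation}\label{Dtheta}
D\theta_s = \bq^{-1}\theta_s D .
\end{equation}
Cutting the $s$-line into a point and an affine line as in (\ref{line}), we find for $y<ys$ that
\begin{equation}\label{theta}
\begin{aligned}
\theta_s\cF(y) &= \theta_s\cF(ys) = \cF(y)+\bq\,\cF(ys),\\
\theta_s\cG(y) &= \theta_s\cG(ys) = \bq\,\cG(y)+\cG(ys).
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{step}
\theta_s\Delta_y = \Delta_y+\Delta_{ys} \qquad (y<ys).
\end{equation}

\begin{lem}\label{adjoint}
For all $\cF$ and $\cG$,
$$ \langle\theta_s\cF,\cG\rangle+\langle\cF,\theta_s\cG\rangle = (1+\bq)\langle\cF,\cG\rangle,
\qquad \chi(\theta_s\cF,\cG) = \chi(\cF,\theta_s\cG). $$
\end{lem}

{\em Proof.} Split $\Wext$ into pairs $y<ys$. Let $f,f'$ be the values of $\cF$ at $y,ys$, and let $g,g'$ be those of $\cG$. By (\ref{theta}), the contribution of this pair to the first formula is $\eps_y$ times the identity
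$$ (f+\bq f')(g-g')+(f-f')(\bq g+g') = (1+\bq)(fg-f'g'). $$
By the projection formula and the symmetry of $Z_s$, both sides of the second formula equal $[R\Gamma_c(Z_s,p_2^*\cF\otimes p_1^*\cG)]$. \qed

\subsection{Verdier duality}

\begin{prop}\label{duality}
For all $\cF\in K$ and all complexes $\cG$ on $\cY$,
\begin{enumerate}
\item[(a)] $\overline{\langle\cF,\cG\rangle} = \langle D\cF,D\cG\rangle$;
\item[(b)] $\chi(\cF,\cG) = \sum_y \bq_y\,\cF(y)\,\overline{D\cG(y)}$;
\item[(c)] $\overline{\chi(\cF,\cG)} = \chi(D\cF,D\cG)$.
\end{enumerate}
\end{prop}

{\em Proof.} It suffices to treat $\cF=\Delta_y$. We use induction on $\ell(y)$, for all $\cG$ at once. In length $0$, each formula is (\ref{base}). By (\ref{step}), it remains to pass from $\cF=\Delta_y$ to $\theta_s\cF$ when $y<ys$. In each case we apply Lemma \ref{adjoint}, then the induction hypothesis, then (\ref{Dtheta}).

For (a), this gives
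\begin{align*}
\overline{\langle\theta_s\cF,\cG\rangle}
&= (1+\bq^{-1})\langle D\cF,D\cG\rangle-\bq^{-1}\langle D\cF,\theta_s D\cG\rangle\\
&= \bq^{-1}\langle\theta_s D\cF,D\cG\rangle = \langle D\theta_s\cF,D\cG\rangle .
\end{align*}
For (b), using also (\ref{theta}), it gives
$$ \chi(\Delta_y+\Delta_{ys},\cG) = \chi(\Delta_y,\theta_s\cG)
= \bq_y\,\overline{\bq^{-1}\theta_s D\cG(y)}
= \bq_y\,\overline{D\cG(y)}+\bq_{ys}\,\overline{D\cG(ys)}. $$
For (c), it gives
$$ \overline{\chi(\theta_s\cF,\cG)} = \bq^{-1}\chi(D\cF,\theta_s D\cG)
= \bq^{-1}\chi(\theta_s D\cF,D\cG) = \chi(D\theta_s\cF,D\cG). $$
\qed

\subsection{Orthogonality}

\begin{prop}\label{orth}
We have $\langle IC_v,IC^w\rangle = \delta_{v,w}$ for all $v,w\in\Wext$.
\end{prop}

{\em Proof.} Put $e = \langle IC_v,IC^w\rangle$ and $n=\ell(v)-\ell(w)$. By Lemma \ref{IC}(b),(c),
$$ e = \sum_{w\le y\le v}\eps_y\, IC_v(y)\, IC^w(y), $$
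and $e=1$ if $v=w$. If $v\ne w$, then each $y$ differs from at least one of $v$ and $w$, so every term has weights $<n$. On the other hand, Proposition \ref{duality}(a) and Lemma \ref{IC}(a) give $e = \bq^n\bar e$. Hence $e$ also has weights $>2n-n=n$, and so $e=0$. \qed

\section{The main theorem}

\subsection{The multiplicities}

For $\cF\in K$, define $m(\cF,w)\in R$ by $\cF=\sum_w m(\cF,w)\,IC_w$. Proposition \ref{orth} says that
\begin{equation}\label{mult}
m(\cF,w) = \langle\cF,IC^w\rangle .
\end{equation}
If $\cF$ is perverse, the coefficient of $\bq^i$ in $m(\cF,w)$ is the multiplicity $m(\cF,w,i)$. The formulation of Theorem \ref{main} presupposes that, in $P^\cB_q(\Fl,\Ql)$, no other twists of $IC_w$ occur. This is usually deduced from \cite{KL}. We include a direct proof.

\begin{lem}\label{tate}
If $\cF\in P^\cB_q(\Fl,\Ql)$, then $m(\cF,w) = \sum_i m(\cF,w,i)\,\bq^i$.
\end{lem}

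{\em Proof.} Let $A=\Z[\bq,\bq^{-1}]$. We must show that $m(\cF,w)\in A$. Let $\rho:R\to A$ be the projection which discards the $[\alpha]$ with $\alpha\notin q^\Z$. It is $A$-linear and commutes with the involution. Let it act on $K$ by $(\rho\cF)(y)=\rho(\cF(y))$.

For $y<ys$ we have $D\Delta_{ys} = (\bq^{-1}\theta_s-1)D\Delta_y$. By (\ref{base}), (\ref{theta}) and induction, every $D\Delta_y$ takes values in $A$, so $\rho$ commutes with $D$. Therefore $\rho IC_v$ has the properties listed for $IC_v$ in Lemma \ref{IC}. These are all that the proof of Proposition \ref{orth} uses, so $\langle\rho IC_v,IC^w\rangle=\delta_{v,w}$. By (\ref{mult}), $\rho IC_v=IC_v$.

Thus the triangular matrix $(IC_v(y))$ has entries in $A$. Its diagonal entries are $\pm1$, so its inverse has entries in $A$ too. \qed

\subsection{The property (P)}

Following \cite[\S 4.3]{GH}, we say that $\cF$ has property (P) for the integer $d$ if
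\begin{equation}\tag{P}
(-\bq)^d\,\bq_y\,D\cF(y) = \eps_y\,\overline{D\cF(y)} \qquad\mbox{for all } y\in\Wext .
\end{equation}
This makes sense for every $\cF\in K$.

\subsection{The cohomological formula}

\begin{thm}\label{mainR}
Let $\cF\in K$ have property (P) for $d$. Then for all $w\in\Wext$,
$$ m(\cF,w) = (-\bq)^d\,\chi(D\cF,IC^w) = (-\bq)^d\,\bq_w^{-1}\,\overline{\chi(\cF,IC^w)}. $$
\end{thm}

{\em Proof.} By (\ref{mult}) and Proposition \ref{duality}(a),
\begin{equation}\label{left}
m(\cF,w) = \sum_y \eps_y\,\overline{D\cF(y)}\cdot\overline{D\,IC^w(y)} .
\end{equation}
By Proposition \ref{duality}(b),
\begin{equation}\label{right}
(-\bq)^d\,\chi(D\cF,IC^w) = \sum_y (-\bq)^d\,\bq_y\,D\cF(y)\cdot\overline{D\,IC^w(y)} .
\end{equation}
Property (P) says that these sums agree term by term, which proves the first equality. The second follows from Proposition \ref{duality}(c), since
$$ \overline{\chi(\cF,IC^w)} = \chi(D\cF,D\,IC^w) = \bq_w\,\chi(D\cF,IC^w). $$
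\qed

Taking the trace of $\Fr_q$ in Theorem \ref{mainR} and using Lemma \ref{tate}, we obtain both equalities of Theorem \ref{main}.

\medskip

{\em Remark.} Formulas (\ref{left}) and (\ref{right}) hold for every $\cF$, and they show that the hypothesis of Theorem \ref{mainR} is necessary. If (P) fails, let $w$ be maximal among the finitely many $y$ at which it fails. Then the two sums differ in the term $y=w$ and in no other.

\subsection{Inverse Kazhdan--Lusztig polynomials as a consequence}

We end by showing that the same induction determines the stalks of $IC(\cB^{\overline w})$ degree by degree. Let $P_{y,v}$ be the Kazhdan--Lusztig polynomials. The inverse polynomials $Q_{w,y}$ are defined by $\sum_y\eps_w\eps_y\,Q_{w,y}P_{y,v}=\delta_{w,v}$. Here, and only here, we use the theorem of \cite{KL} that $IC_v(y)=\eps_vP_{y,v}(\bq)$.

\begin{cor} {\rm (cf. \cite{KL}, \cite{KT1}, \cite[\S 3.2]{GH})}
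For $w\le y$, the stalk $\cH^i(IC^w)_y$ vanishes when $i$ is odd, and
$$ \sum_i \dim\cH^{2i}(IC^w)_y\;\bq^i = Q_{w,y}(\bq). $$
\end{cor}

{\em Proof.} Proposition \ref{orth} gives $IC^w(y)=Q_{w,y}(\bq)$. So it is enough to show that $\cH^i(\cG)_y$ is pure of weight $i$ whenever $\cG$ is a pure complex of weight $0$ on $\cY$ (purity being tested on smooth charts). We use induction on $\ell(y)$. In length $0$ the point $\cY^y$ is open and the claim is clear.

Let $y<ys$, and let $L$ be the $s$-line through these points. By (\ref{line}), the cohomology sequence of the pair $(L,\{ys\})$ reads
$$ \cH^i(\theta_s\cG)_y\longrightarrow\cH^i(\cG)_{ys}\longrightarrow\cH^{i-1}(\cG)_y(-1). $$
Smooth pull-back and proper push-forward preserve purity \cite[5.1.14]{BBD}, so $\theta_s\cG$ is pure of weight $0$. By induction, the outer terms are pure of weights $i$ and $i+1$. The middle term therefore has weights $\ge i$. It has weights $\le i$ because $\cG$ is pure. \qed

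\end{document}
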